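\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\arc}{\operatorname{arc}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\reach}{\rightsquigarrow}

\begin{document}

\title{Gammoids with no presentation of quadratic size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{gammoid} is a matroid whose independent sets are described by disjoint paths in a digraph. We construct gammoids on $n$ elements for which every such digraph has at least $n^{13/6-o(1)}$ arcs, improving on the known quadratic lower bound. The same bound holds for exact vertex cut sparsifiers of acyclic digraphs with $n$ terminals, even when the sparsifier may have new vertices, cycles and arbitrary weights. It also holds for matching-mimicking networks. All three statements come from a structural theorem, which shows that the terminal cut values of one explicit network force many long walks in any network sharing them.
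\end{abstract}

\maketitle

\section{Introduction}

Given a digraph $G$ and a set $R$ of its vertices, call a set $X$ \emph{linked from $R$} if there are $\#X$ vertex-disjoint directed paths which start in $R$ and end in $X$. Paths of length zero are allowed. For any set $E$ of vertices, the subsets of $E$ linked from $R$ are the independent sets of a matroid $M$ on $E$. Such a matroid is a \emph{gammoid}, and $(G,R)$ is a \emph{presentation} of it \cite{mason}. For example, the arcs
\begin{equation*}
1 \to x, \qquad 2 \to x, \qquad x \to 3, \qquad x \to 4
\end{equation*}
with $R = \{1,2\}$ present the matroid on $\{1,2,3,4\}$ whose bases are all the pairs except $\{3,4\}$. Let $\arc(M)$ be the least number of arcs in a presentation of $M$. We are interested in how large $\arc(M)$ can be when $M$ has $n$ elements.

There are several reasons to expect the answer $O(n^2)$. This bound holds for transversal matroids and their duals, and it holds for positroids by way of Postnikov's planar networks \cite{postnikov}. Also, generic weights on the arcs of a presentation give a linear representation of $M$, hence a point in a Grassmannian of dimension at most $n^2/4$. In a much larger presentation almost all of these parameters are redundant, and one might hope to remove them.

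The corresponding question for vertices has been studied in the language of cuts. A \emph{network} is a finite digraph with positive real weights on its vertices, together with disjoint sets $S$ and $T$ of vertices, the \emph{terminals}. For $A \subseteq S$ and $B \subseteq T$, an \emph{$(A,B)$-cut} is a set of vertices, possibly including terminals, which meets every directed path from $A$ to $B$. Write $\kappa(A,B)$ for the least weight of an $(A,B)$-cut. Two networks with the same $S$ and $T$ are \emph{equivalent} if they have the same function $\kappa$. A small network equivalent to a given one is called a \emph{vertex cut sparsifier}.

Kratsch and Wahlstr\"om proved that a network with unit weights and $n$ terminals is equivalent to one with $O(n^3)$ vertices \cite{kratsch-wahlstrom}. For acyclic networks, He, Li, and Wahlstr\"om reduced this to $O(n^2)$, which an example of Kratsch and Wahlstr\"om shows to be optimal \cite{he-li-wahlstrom}. Arcs were counted by Albrecht, who deduced $\arc(M) = O(n^6)$ from \cite{kratsch-wahlstrom} and conjectured that no linear bound holds \cite{albrecht}. That conjecture already follows from the quadratic example. As far as we know, no lower bound beyond $\Omega(n^2)$ has been available. (The exponential lower bounds for mimicking networks in \cite{krauthgamer-rika} concern terminals of unbounded capacity.)

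Our main result is that quadratically many arcs do not suffice.

\begin{thm} \label{thm:gammoid}
There is a constant $C$ such that for all large $n$, some gammoid $M$ on $n$ elements has
\begin{equation*}
\arc(M) \geq n^{13/6} \exp\bigl(-C\sqrt{\log n}\bigr).
\end{equation*}
\end{thm}

We deduce this from a stronger statement about networks.

\begin{thm} \label{thm:network}
There is a constant $C$ such that for all large $n$, there is an acyclic network $H$ with unit weights and $n$ terminals for which every equivalent network has at least $n^{13/6} \exp(-C\sqrt{\log n})$ arcs.
\end{thm}

The equivalent network need not be a subgraph or a minor of $H$. It may have cycles, any number of vertices, and any positive weights. In particular, the quadratic bound of \cite{he-li-wahlstrom} fails if size is measured in arcs. We do not determine the best exponent in either theorem.

The proof uses three known ideas. The first is a layered digraph covered by long unique paths, of the kind used by Hesse \cite{hesse}, Coppersmith and Elkin \cite{coppersmith-elkin}, and Abboud and Bodwin \cite{abboud-bodwin}. The second is the discovery by Alon, Moitra, and Sudakov that very dense graphs can be decomposed into very large induced matchings \cite{alon-moitra-sudakov}. A variant of this lets many copies of the layered digraph share a small set of terminals. The third is Nechiporuk's method for counting arcs in a digraph with a prescribed $K_{2,2}$-free reachability relation \cite{nechiporuk}. The main work lies between the second and third steps. Once terminals are shared, reachability between them no longer records the arcs of the individual copies, and we must recover these arcs from larger cuts.

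We build $H$ in Section~\ref{sec:construction}. Section~\ref{sec:structure} describes the walks which every network equivalent to $H$ must contain, and Section~\ref{sec:counting} uses them to prove Theorems~\ref{thm:gammoid} and \ref{thm:network}. In Section~\ref{sec:matchings} we transfer the bound to matching-mimicking networks and pose two questions.

\section{Packing copies of a layered digraph}
\label{sec:construction}

We write $[m]$ for $\{1, \ldots, m\}$, and $x \reach y$ if there is a directed walk, possibly of length zero, from $x$ to $y$. Fix integers $m \geq 2$ and $d \geq 1$, and set
\begin{equation*}
D = m^d, \qquad r = 6d, \qquad \Omega = [m]^r.
\end{equation*}
Thus $\#\Omega = D^6$. Let $\Pi = \Z/D^2\Z \times \Z/D^3\Z$, and for an integer $0 \leq c < D$ put $\bar{c} = (c,c^2) \in \Pi$. A \emph{line} is a pair $(p,c)$ with $p \in \Pi$ and $0 \leq c < D$. The set $\LL$ of lines has size $D^6$.

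\begin{defn}
The digraph $\Gamma$ has \emph{levels}
\begin{equation*}
V_0 = \{0\} \times \LL, \qquad V_j = \{j\} \times \Pi \quad (j \in [D]), \qquad V_{D+1} = \{D+1\} \times \LL.
\end{equation*}
Given a line $L = (p,c)$, set
\begin{equation*}
L_0 = (0,L), \qquad L_j = (j,\, p + (j-1)\bar{c}) \quad (j \in [D]), \qquad L_{D+1} = (D+1,L).
\end{equation*}
The arcs of $\Gamma$ are those of the paths $L_0 \to L_1 \to \cdots \to L_{D+1}$ for $L \in \LL$.
\end{defn}

Every vertex lies on one of these paths. Call an arc \emph{inner} if it goes from $V_j$ to $V_{j+1}$ with $1 \leq j < D$. The inner arcs are exactly the arcs $(j,p) \to (j+1,p+\bar{c})$, so there are $(D-1)D^6$ of them.

\begin{lem} \label{lem:layered} \hfill
\begin{enumerate}[(a)]
\item For each line $L$, the only path in $\Gamma$ from $L_0$ to $L_{D+1}$ is $L_0, L_1, \ldots, L_{D+1}$.
\item If $1 \leq j < D$, two distinct vertices of $V_j$ have at most one common out-neighbor.
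\end{enumerate}
\end{lem}

\begin{proof}
Let $L = (p,c)$. A path from $L_0$ to $L_{D+1}$ passes through $L_1$ and $L_D$. If its steps between them are $\bar{c}_1, \ldots, \bar{c}_{D-1}$, then
\begin{equation*}
\sum_i c_i \equiv (D-1)c \pmod{D^2}, \qquad \sum_i c_i^2 \equiv (D-1)c^2 \pmod{D^3}.
\end{equation*}
In each congruence both sides are nonnegative and smaller than the modulus, so they are equal. Therefore $\sum_i (c_i - c)^2 = 0$, which proves (a).

For (b), suppose $p \neq p'$, while $p + \bar{c}_1 = p' + \bar{c}_2$ and $p + \bar{c}_3 = p' + \bar{c}_4$. Then $\bar{c}_1 + \bar{c}_4 = \bar{c}_2 + \bar{c}_3$. Since $2(D-1) < D^2$ and $2(D-1)^2 < D^3$, we get $c_1 + c_4 = c_2 + c_3$ and $c_1^2 + c_4^2 = c_2^2 + c_3^2$ in $\Z$. Hence $c_1$ is $c_2$ or $c_3$. The first would give $p = p'$, so $c_1 = c_3$ and the two out-neighbors coincide.
\end{proof}

We will use one copy of $\Gamma$ for each $z \in \Omega$, and the next definition controls how the copies share terminals. A \emph{word} is an element of $[m]^k$ for some $0 \leq k \leq r$. We view words as vectors in $\Z^r$ by appending zeros, and use the standard inner product and norm. For $\xi \in \Z^r$, let $\xi^{\circ}$ be the result of replacing all but the first $d$ coordinates of $\xi$ by zero. Two words are \emph{comparable} if one is a prefix of the other, equality included.

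\begin{defn}
For $z \in \Omega$ and a word $\delta$ of length $k$, define
\begin{align*}
\lambda(z,\delta) &= \bigl(\delta,\ \langle z, \delta \rangle,\ \langle z, \delta^{\circ} \rangle,\ (z_{k+1}, \ldots, z_r)\bigr),\\
\mu(z,\delta) &= \bigl(k,\ z + \delta,\ \|\delta\|^2,\ \|\delta^{\circ}\|^2\bigr).
\end{align*}
\end{defn}

Each of $\lambda$ and $\mu$ takes at most
\begin{equation} \label{eq:labels}
(r+1)(2m)^r (rm^2+1)^2
\end{equation}
values. For fixed $z$, both are injective functions of $\delta$. If $\delta$ is the empty word $\emptyset$, then either label determines $z$.

\begin{lem} \label{lem:labels}
Suppose $\lambda(z,\alpha) = \lambda(z',\alpha')$ and $\mu(z,\beta) = \mu(z',\beta')$.
\begin{enumerate}[(a)]
\item If $\alpha$ and $\beta$ are comparable, then $z = z'$, $\alpha = \alpha'$, and $\beta = \beta'$.
\item If $\alpha^{\circ} = \beta^{\circ}$, then $(\alpha')^{\circ} = (\beta')^{\circ}$.
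\end{enumerate}
\end{lem}

\begin{proof}
We have $\alpha = \alpha'$, and $\beta$ and $\beta'$ have the same length. Put $\xi = z' - z = \beta - \beta'$. The first expression shows that $\xi$ vanishes beyond the length of $\alpha$, and the second that it vanishes beyond the length of $\beta$. If $\alpha$ and $\beta$ are comparable, they therefore agree on the support of $\xi$, so $\langle \xi, \beta \rangle = \langle \xi, \alpha \rangle = 0$. Now
\begin{equation*}
\|\beta\|^2 = \|\beta'\|^2 = \|\beta - \xi\|^2 = \|\beta\|^2 + \|\xi\|^2,
\end{equation*}
and $\xi = 0$. In (b) we have $\langle \xi^{\circ}, \beta^{\circ} \rangle = \langle \xi, \alpha^{\circ} \rangle = 0$ and $\|\beta^{\circ}\| = \|\beta^{\circ} - \xi^{\circ}\|$, so the same calculation gives $\xi^{\circ} = 0$.
\end{proof}

\begin{rem}
For $\alpha = \beta \in \Omega$, Lemma~\ref{lem:labels}(a) says that the sets of pairs $\{(\lambda(z,\alpha), \mu(z,\alpha)) : \alpha \in \Omega\}$, one for each $z$, are disjoint induced matchings in their union. This is a version of the construction in \cite{alon-moitra-sudakov}; see also \cite{alon-shraibman}. The use of norms goes back to Behrend \cite{behrend}. We need the extension to words of different lengths.
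\end{rem}

Divide the vertices of $\Gamma$ into three \emph{classes}: $V_0$, the union $V_1 \cup \cdots \cup V_D$, and $V_{D+1}$. Write $\chi(v)$ for the class of $v$. Each class has size $D^6$, and we give its vertices distinct \emph{addresses} $\gamma(v) \in \Omega$ as follows. Choose any bijection $\gamma : \LL \to \Omega$ and set $\gamma(L_0) = \gamma(L_{D+1}) = \gamma(L)$. On the middle class, choose a bijection for which $\gamma(u)^{\circ} = \gamma(v)^{\circ}$ exactly when $u$ and $v$ have the same level. This is possible because that class consists of $m^d$ levels of size $m^{5d}$.

Given a word $\delta$, let $\LL_{\delta}$ be the set of lines whose address begins with $\delta$. If $\delta \neq \emptyset$, let $\iota(\delta)$ be its last letter and $\hat{\delta}$ the word left by deleting that letter. Set $\iota(\emptyset) = 0$ and $\hat{\emptyset} = \emptyset$.

\begin{defn} \label{def:H}
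The network $H$ has unit weights. Its nonterminal vertices are $v_z^-$ and $v_z^+$ for $v \in V(\Gamma)$ and $z \in \Omega$. It has the arcs $v_z^- \to v_z^+$, and an arc $u_z^+ \to v_z^-$ whenever $u \to v$ in $\Gamma$. The vertices with subscript $z$ form \emph{copy $z$}.

The terminals are the tuples in the middle column of the following table, where $z \in \Omega$, $v \in V(\Gamma)$, $i \in [r]$, and $\delta$ is a word. The first entry of each tuple is a formal symbol.
\begin{equation*}
\begin{array}{l|l|l}
\text{notation} & \text{terminal} & \text{arcs}\\ \hline
s_i(z,v) & (\mathsf{s}, i, z_i, \chi(v), \lambda(z,\gamma(v))) & \text{to } v_z^-\\
b(z,v) & (\mathsf{b}, \chi(v), \mu(z,\gamma(v))) & \text{from } v_z^-\\
a(z,v) & (\mathsf{a}, \chi(v), \mu(z,\gamma(v))) & \text{to } v_z^+\\
t_i(z,v) & (\mathsf{t}, i, z_i, \chi(v), \lambda(z,\gamma(v))) & \text{from } v_z^+\\
g(z,\delta) & (\mathsf{g}, \iota(\delta), \lambda(z,\hat{\delta})) & \text{to } (L_0)_z^- \text{ for all } L \in \LL_{\delta}\\
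h(z,\delta) & (\mathsf{h}, \iota(\delta), \mu(z,\hat{\delta})) & \text{from } (L_{D+1})_z^+ \text{ for all } L \in \LL_{\delta}
\end{array}
\end{equation*}
A tuple arising from several values of $z$ is a single terminal, and it receives the listed arcs for each of them. The terminals of types $\mathsf{s}, \mathsf{a}, \mathsf{g}$ form $S$, and the others form $T$.
\end{defn}

No arc enters $S$ or leaves $T$. Hence $H$ is acyclic, and the interior of any path from $S$ to $T$ lies in one copy. For fixed $z$, different expressions in the left column denote different terminals. By \eqref{eq:labels}, there is an absolute constant $C_0$ with
\begin{equation} \label{eq:terminals}
\#S + \#T \leq C_0\, r^4\, 2^r m^{r+5}.
\end{equation}

The next two lemmas contain all that we need to know about $H$.

\begin{lem} \label{lem:reach} The following hold in $H$.
\begin{enumerate}[(a)]
\item If $s_i(z,u) \reach t_i(z',v)$, then $z_i = z'_i$, and $u \reach v$ in $\Gamma$.
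\item If $u$ and $v$ have the same level, then each of $s_i(z,u) \reach b(z,v)$ and $a(z,u) \reach t_i(z,v)$ is equivalent to $u = v$.
\item If $u$ and $v$ have the same level, there is no path from $a(z,u)$ to $b(z,v)$.
\item If $u \in V_{D+1}$ and $v \in V_0$, there is no path from $s_i(z,u)$ to $b(z,v)$.
\end{enumerate}
\end{lem}

\begin{proof}
In each part, consider a path between the two terminals. It runs through some copy $y$. Let $u'$ and $v'$ be the vertices of $\Gamma$ at which it enters and leaves that copy. Then $u' \reach v'$, and we have $\chi(u') = \chi(u)$ and $\chi(v') = \chi(v)$. This already proves (d).

In (a), $s_i(z,u) = s_i(y,u')$ and $t_i(z',v) = t_i(y,v')$. These terminals record both the class and the address of a vertex, so $u = u'$ and $v = v'$. They also give $z_i = y_i = z'_i$.

In (b), the paths clearly exist when $u = v$. For the converse, we first note that $u'$ and $v'$ have the same level. This is automatic in the classes $V_0$ and $V_{D+1}$, and follows from Lemma~\ref{lem:labels}(b) in the middle class. Hence $u' = v'$. Applying Lemma~\ref{lem:labels}(a) to the equal addresses $\gamma(u')$ and $\gamma(v')$ in copy $y$ gives $y = z$, and then $u = u' = v' = v$.

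In (c), we have $z + \gamma(u) = y + \gamma(u')$ and $z + \gamma(v) = y + \gamma(v')$. Thus $\gamma(u) - \gamma(v) = \gamma(u') - \gamma(v')$, so again $u'$ and $v'$ have the same level. But then there is no path from $(u')_y^+$ to $(v')_y^-$.
\end{proof}

Given $z \in \Omega$ and a word $\delta$, define
\begin{align*}
A(z,\delta) &= \{g(z,\eta) : \eta = \delta \text{ or } \hat{\eta} = \delta\},\\
B(z,\delta) &= \{h(z,\eta) : \eta = \delta \text{ or } \hat{\eta} = \delta\},\\
U(\delta,j) &= \{L_j : L \in \LL_{\delta}\} \qquad (0 \leq j \leq D+1).
\end{align*}
In particular $U(\emptyset,j) = V_j$. Call the pair $(\delta,j)$ \emph{admissible} if $\delta = \emptyset$ or $j \in \{0, D+1\}$.

\begin{lem} \label{lem:cuts} Fix $z \in \Omega$, let $(\delta,j)$ be admissible, and put $U = U(\delta,j)$. Then $\kappa(A,B) \leq \#U$ in each of the following cases.
\begin{enumerate}[(a)]
\item $A = A(z,\delta) \cup \{s_i(z,v) : v \in U,\ i \in [r]\}$ and $B = B(z,\delta) \cup \{b(z,v) : v \in U\}$.
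\item $\delta = \emptyset$, $A = A(z,\emptyset) \cup \{a(z,v) : v \in U\}$, and $B = B(z,\emptyset) \cup \{t_i(z,v) : v \in U,\ i \in [r]\}$.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that every path in $H$ from $A$ to $B$ runs through copy $z$. In case (a), its endpoints carry labels $\lambda(z,\alpha)$ and $\mu(z,\beta)$. For a terminal of type $\mathsf{g}$ or $\mathsf{h}$ the word in the label is $\delta$ or $\hat{\delta}$. For the other terminals it is an address beginning with $\delta$. So $\alpha$ and $\beta$ are comparable if either endpoint has type $\mathsf{g}$ or $\mathsf{h}$, and otherwise $\alpha = \beta$ by Lemma~\ref{lem:reach}(b). The claim now follows from Lemma~\ref{lem:labels}(a).

In case (b), the members of $A(z,\emptyset)$ and $B(z,\emptyset)$ are attached to copy $z$ only. A path from $a(z,u)$ to $t_i(z,v)$ has $u = v$ by Lemma~\ref{lem:reach}(b), so Lemma~\ref{lem:labels}(a) applies again.

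It remains to find a cut inside copy $z$. Take $\{v_z^- : v \in U\}$ in case (a), and $\{v_z^+ : v \in U\}$ in case (b). A path with an endpoint outside $A(z,\delta) \cup B(z,\delta)$ meets this set next to that endpoint. Any other path enters at some $(L_0)_z^-$ and leaves at some $(L'_{D+1})_z^+$, where $L, L' \in \LL_{\delta}$. It contains both $v_z^-$ and $v_z^+$ for one vertex $v$ of each level, and admissibility ensures that the vertex of level $j$ is in $U$.
\end{proof}

\section{The structure of an equivalent network}
\label{sec:structure}

Throughout this section, $N$ is any network equivalent to $H$. For $p \in S$ and $q \in T$, we have $p \reach q$ exactly when $\kappa(\{p\},\{q\}) > 0$. Reachability from $S$ to $T$ is therefore the same in $N$ as in $H$, and both Lemma~\ref{lem:reach} and Lemma~\ref{lem:cuts} hold in $N$. Because $H$ has unit weights, $\kappa(\{p\},\{q\}) = 1$ whenever $p \reach q$.

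The following sets will play the roles of $v_z^-$ and $v_z^+$ in $N$.

\begin{defn}
For $z \in \Omega$ and $v \in V(\Gamma)$, let
\begin{align*}
F^-(z,v) &= \{x \in V(N) : s_i(z,v) \reach x \reach b(z,v) \text{ for all } i \in [r]\},\\
F^+(z,v) &= \{x \in V(N) : a(z,v) \reach x \reach t_i(z,v) \text{ for all } i \in [r]\}.
\end{align*}
\end{defn}

Our structural result says that every line of every copy can be followed through these sets.

\begin{thm} \label{thm:structure}
For each $z \in \Omega$ and each line $L$, there are vertices $x_j \in F^-(z,L_j)$ and $y_j \in F^+(z,L_j)$ such that
\begin{equation*}
x_0 \reach y_0 \reach x_1 \reach y_1 \reach \cdots \reach x_{D+1} \reach y_{D+1}
\end{equation*}
in $N$.
\end{thm}

To prove it, we first describe the minimum cuts in $N$ for pairs $(A,B)$ like those of Lemma~\ref{lem:cuts}.

\begin{lem} \label{lem:tight}
Suppose $p_1, \ldots, p_K \in A \subseteq S$ and $q_1, \ldots, q_K \in B \subseteq T$, where $p_k \reach q_l$ if and only if $k = l$. If $\kappa(A,B) \leq K$, then $N$ has an $(A,B)$-cut $X_1 \cup \cdots \cup X_K$ such that every $x \in X_k$ satisfies
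\begin{itemize}
\item $p \reach x$ for all $p \in A$ with $p \reach q_k$, and
\item $x \reach q$ for all $q \in B$ with $p_k \reach q$.
\end{itemize}
\end{lem}

\begin{proof}
Let $X$ be an $(A,B)$-cut of least weight, and set $X_k = \{x \in X : p_k \reach x \reach q_k\}$. A vertex of $X_k \cap X_l$ would give $p_k \reach q_l$, so these sets are disjoint. Each $X_k$ meets every path from $p_k$ to $q_k$, so it has weight at least $1$. Since $X$ has weight at most $K$ and weights are positive, the $X_k$ partition $X$ and each has weight exactly $1$.

Now let $p \in A$ with $p \reach q_k$. A path from $p$ to $q_k$ contains a vertex $x$ of some $X_l$. Then $p_l \reach x \reach q_k$, which forces $l = k$. Thus $\{x \in X_k : p \reach x\}$ meets every path from $p$ to $q_k$. Its weight is at least $1$, so it is all of $X_k$. The second assertion is symmetric.
\end{proof}

For the rest of the section we fix $z$ and omit it from the notation.

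\begin{cor} \label{cor:crossing} Let $W$ be a walk in $N$ from $A(\delta)$ to $B(\delta)$.
\begin{enumerate}[(a)]
\item If $(\delta,j)$ is admissible, then for some $v \in U(\delta,j)$, the walk $W$ contains a vertex $x \in F^-(v)$ with $g(\delta) \reach x \reach h(\delta)$.
\item If $\delta = \emptyset$, then for each $j$, the walk $W$ meets $F^+(v)$ for some $v \in V_j$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), apply Lemma~\ref{lem:tight} to the sets in Lemma~\ref{lem:cuts}(a), taking the pairs $(p_k,q_k)$ to be $(s_1(v), b(v))$ for $v \in U(\delta,j)$. The reachability hypothesis is Lemma~\ref{lem:reach}(b). Each such $v$ lies on a line in $\LL_{\delta}$, so $g(\delta) \reach b(v)$ and $s_1(v) \reach h(\delta)$. Also $s_i(v) \reach b(v)$ for all $i$. Hence any vertex $x$ at which $W$ meets the cut has the stated properties. For (b), use Lemma~\ref{lem:cuts}(b) and the pairs $(a(v), t_1(v))$ in the same way.
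\end{proof}

\begin{lem} \label{lem:one-per-level}
If $u$ and $v$ have the same level, and one walk in $N$ meets both $F^-(u)$ and $F^-(v)$, then $u = v$.
\end{lem}

\begin{proof}
Such a walk gives $s_1(u) \reach b(v)$ or $s_1(v) \reach b(u)$, so Lemma~\ref{lem:reach}(b) applies.
\end{proof}

A walk from $g(\gamma(L))$ to $h(\gamma(L))$ is tied to the single line $L$, but Corollary~\ref{cor:crossing} controls it only at the first and last levels. A walk from $g(\emptyset)$ to $h(\emptyset)$ is controlled at all levels, but is not tied to any line. We get both properties by shortening the address one letter at a time.

\begin{lem} \label{lem:climb}
Let $L$ be a line and $\delta$ a prefix of $\gamma(L)$. Then $N$ has a walk from $g(\delta)$ to $h(\delta)$ which meets both $F^-(L_0)$ and $F^-(L_{D+1})$.
\end{lem}

\begin{proof}
We use downward induction on the length of $\delta$. If $\delta = \gamma(L)$, then $g(\delta) \reach h(\delta)$ and $\LL_{\delta} = \{L\}$. By Corollary~\ref{cor:crossing}(a), any walk between these two terminals will do.

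Otherwise, let $\eta$ be the prefix of $\gamma(L)$ with one more letter than $\delta$, and let $W$ be the walk already found for $\eta$. It goes from $A(\delta)$ to $B(\delta)$. Corollary~\ref{cor:crossing}(a) gives vertices $x \in F^-(u)$ and $x' \in F^-(u')$ on $W$, where $u \in V_0$ and $u' \in V_{D+1}$, such that $g(\delta) \reach x$ and $x' \reach h(\delta)$. By Lemma~\ref{lem:one-per-level}, $u = L_0$ and $u' = L_{D+1}$.

If $x' \reach x$, then $s_1(L_{D+1}) \reach b(L_0)$, contrary to Lemma~\ref{lem:reach}(d). Since $x$ and $x'$ lie on one walk, we must have $x \reach x'$. Now $g(\delta) \reach x \reach x' \reach h(\delta)$ gives the required walk.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $W$ be the walk given by Lemma~\ref{lem:climb} for $\delta = \emptyset$. By Corollary~\ref{cor:crossing}, for each $0 \leq j \leq D+1$ it contains vertices $x_j \in F^-(u_j)$ and $y_j \in F^+(v_j)$ with $u_j, v_j \in V_j$. Lemma~\ref{lem:one-per-level} shows that $u_0 = L_0$ and $u_{D+1} = L_{D+1}$. Of any two vertices on $W$, one reaches the other, and we can determine the directions.
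\begin{itemize}
\item If $y_j \reach x_j$, then $a(v_j) \reach b(u_j)$, contrary to Lemma~\ref{lem:reach}(c). So $x_j \reach y_j$. This gives $s_1(u_j) \reach t_1(v_j)$, and hence $u_j = v_j$ by Lemma~\ref{lem:reach}(a).
\item If $x_{j+1} \reach y_j$, then $s_1(u_{j+1}) \reach t_1(u_j)$, contrary to Lemma~\ref{lem:reach}(a). So $y_j \reach x_{j+1}$.
\end{itemize}
Thus the vertices occur in the order claimed. In particular $x_j \reach y_{j+1}$, so $s_1(u_j) \reach t_1(u_{j+1})$. By Lemma~\ref{lem:reach}(a) once more, $u_j \to u_{j+1}$ is an arc of $\Gamma$. The sequence $u_0, \ldots, u_{D+1}$ is therefore a path from $L_0$ to $L_{D+1}$, and Lemma~\ref{lem:layered}(a) gives $u_j = L_j$ for all $j$.
\end{proof}

\section{Counting arcs}
\label{sec:counting}

The walks in Theorem~\ref{thm:structure} may overlap. We now adapt the argument of \cite{nechiporuk} to find a different arc of $N$ for each inner arc of each copy of $\Gamma$.

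\begin{thm} \label{thm:count}
Every network $N$ equivalent to $H$ has at least $(D-1)D^{12}$ arcs.
\end{thm}

\begin{proof}
For $x \in V(N)$, define
\begin{equation*}
\In(x) = \{(z,w) \in \Omega \times V(\Gamma) : s_i(z,w) \reach x \text{ for all } i \in [r]\},
\end{equation*}
and let $\In_j(x)$ consist of those members for which $w$ has level at least $j$. These sets can only grow along a walk. Applying Lemma~\ref{lem:reach}(a) for every $i \in [r]$ shows that
\begin{equation} \label{eq:in}
(z',w) \in \In(x) \text{ and } x \reach y \in F^+(z,v) \quad \Longrightarrow \quad z' = z \text{ and } w \reach v.
\end{equation}

Take $z \in \Omega$ and an inner arc $u \to v$, with $u \in V_j$. Choose a line $L$ with $L_j = u$ and $L_{j+1} = v$, and let $x_j \reach y_j \reach x_{j+1} \reach y_{j+1}$ be as in Theorem~\ref{thm:structure}. We have $(z,u) \in \In(x_j)$, and \eqref{eq:in} with $y = y_j$ then gives $\In_j(x_j) = \{(z,u)\}$. On the other hand, $(z,v) \in \In_j(x_{j+1})$. A walk from $x_j$ to $x_{j+1}$ therefore has an arc $x \to x'$ with
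\begin{equation*}
\In_j(x) = \{(z,u)\} \subsetneq \In_j(x').
\end{equation*}
Assign one such arc to the triple $(z,u,v)$. Its head $x'$ reaches $y_{j+1} \in F^+(z,v)$.

We claim that this assignment is injective. The tail $x$ determines $(z,u)$, as the unique member of $\In(x)$ of greatest level. Suppose then that $x \to x'$ is assigned to both $(z,u,v)$ and $(z,u,v')$, where $v \neq v'$. Choose $(z',w) \in \In_j(x')$ different from $(z,u)$. By \eqref{eq:in}, $z' = z$, so $w \neq u$, and $w$ reaches both $v$ and $v'$ in $\Gamma$. A vertex of level greater than $j$ cannot reach two distinct vertices of $V_{j+1}$, so $w \in V_j$. Now $u$ and $w$ have two common out-neighbors, contradicting Lemma~\ref{lem:layered}(b).

There are $D^6$ choices of $z$ and $(D-1)D^6$ inner arcs, which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:network}]
Given a large $n$, take $d = \lceil \sqrt{\log n} \rceil$, $r = 6d$, and
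\begin{equation*}
m = \left\lfloor \left( \frac{n}{C_0\, r^4\, 2^r} \right)^{1/(r+5)} \right\rfloor.
\end{equation*}
Then $m \geq 2$, and $H$ has at most $n$ terminals by \eqref{eq:terminals}. Add isolated vertices to $T$ to make the number exactly $n$; Theorem~\ref{thm:count} remains true. Rounding down changes $\log m$ by at most $\log 2$, so
\begin{equation*}
\log D^6 = r \log m \geq \frac{r}{r+5} \log n - O(r) = \log n - O\bigl(\sqrt{\log n}\bigr).
\end{equation*}
Theorem~\ref{thm:count} gives at least $\frac{1}{2}(D^6)^{13/6}$ arcs, and the result follows.
\end{proof}

To pass to gammoids we need to move the source set of a presentation onto a chosen basis. That this can be done is due to Mason \cite{mason}, and Albrecht observed that it costs no arcs \cite{albrecht}. We include a proof of the version we need. It rests on the following lemma of Ingleton and Piff \cite{ingleton-piff}. Let $G$ be a digraph on $V$, let $R \subseteq V$, and let $I_v$ consist of $v$ and its in-neighbors. Then a set $X$ of size $\#R$ is linked from $R$ if and only if $V \setminus X$ is a transversal of the family $(I_v : v \in V \setminus R)$.

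\begin{lem} \label{lem:reroot}
Let $M$ be a minor of a gammoid which has a presentation with $k$ arcs, and let $S$ be a basis of $M$. Then $M$ has a presentation $(G',S)$ with at most $k$ arcs, none of which enters $S$.
\end{lem}

\begin{proof}
Let $(G,R)$ be the given presentation, and $M_0$ the gammoid it defines on the whole vertex set $V$. Write $M = (M_0/J)|E$, where $J$ is independent in $M_0$, and extend $S \cup J$ to a basis $R'$ of $M_0$. By the Ingleton--Piff lemma there is a bijection $\phi : V \setminus R' \to V \setminus R$ with $w \in I_{\phi(w)}$ for all $w$.

Form a digraph $G''$ on $V$ by drawing, for each $w \notin R'$, an arc to $w$ from every other member of $I_{\phi(w)}$. It has at most $k$ arcs, and none enters $R'$. The pairs $(G,R)$ and $(G'',R')$ give the same family of sets, so $(G'',R')$ also presents $M_0$. Since $S \cup J$ spans $E$, a set $X \subseteq E$ is independent in $M$ if and only if $X \cup (R' \setminus S)$ is independent in $M_0$. This happens exactly when $X$ is linked from $S$ in $G' = G'' - (R' \setminus S)$.
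\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gammoid}]
Take $H$ as in the proof of Theorem~\ref{thm:network}, and let $M$ be the gammoid on $S \cup T$ presented by $(H,S)$. By Lemma~\ref{lem:reroot}, $M$ has a presentation $(G',S)$ with $\arc(M)$ arcs, none entering $S$. In any presentation of this form, with unit weights, Menger's theorem gives
\begin{equation*}
\kappa(A,B) = \rank_M\bigl((S \setminus A) \cup B\bigr) - \#(S \setminus A)
\end{equation*}
for $A \subseteq S$ and $B \subseteq T$. Hence $G'$ is equivalent to $H$, and Theorem~\ref{thm:network} applies.
\end{proof}

Directing the edges of a bipartite graph toward one side gives a presentation of the transversal matroid on that side. Lemma~\ref{lem:reroot} therefore has another consequence.

\begin{cor}
If the gammoid of Theorem~\ref{thm:gammoid} is a minor of the transversal matroid of a bipartite graph, then that graph has at least $n^{13/6}\exp(-C\sqrt{\log n})$ edges.
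\end{cor}

\begin{rem}
Theorem~\ref{thm:network} also covers directed cuts made of arcs. Splitting each vertex of $H$ into an arc gives a digraph with unit arc capacities and terminals of degree one, whose minimum arc cuts have the values $\kappa(A,B)$. Take any digraph with positive arc capacities and the same cut values. Subdivide its arcs, give each new vertex the capacity of its arc as weight, and give the old vertices very large weights. The result is equivalent to $H$ and has twice as many arcs.
\end{rem}

\section{Matching-mimicking networks}
\label{sec:matchings}

In this section we apply Theorem~\ref{thm:gammoid} to undirected graphs. Let $G$ be a graph with a set $E$ of terminals. A \emph{matching-mimicking network} for $G$ is a graph $G'$ whose vertex set contains $E$, such that for every $X \subseteq E$, the graph $G' - X$ has a perfect matching if and only if $G - X$ does. Eppstein and Vazirani introduced these networks \cite{eppstein-vazirani}, and the problem of bounding their size is discussed in \cite{wahlstrom}.

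\begin{thm} \label{thm:matching}
There is a constant $C'$ such that for all large $n$, there is a bipartite graph with $n$ terminals for which every matching-mimicking network, bipartite or not, has at least $n^{13/6}\exp(-C'\sqrt{\log n})$ edges.
\end{thm}

\begin{proof}
For a graph $G$ with terminals $S \cup T$, write $G(A,B)$ for the result of deleting $S \setminus A$ and $T \setminus B$. Suppose $N$ is a digraph in which no arc enters $S$ or leaves $T$. Let $\mathcal{B}_N$ be the bipartite graph obtained by replacing each nonterminal $x$ with an edge $x^{\mathrm{in}} x^{\mathrm{out}}$ and each arc $x \to y$ with an edge $x^{\mathrm{out}} y^{\mathrm{in}}$. Here $p^{\mathrm{out}} = p$ for $p \in S$ and $q^{\mathrm{in}} = q$ for $q \in T$. Taking symmetric differences with the matching $\{x^{\mathrm{in}} x^{\mathrm{out}}\}$ shows that $\mathcal{B}_N(A,B)$ has a perfect matching exactly when $\#A = \#B$ and $B$ is linked from $A$. Equivalently, $(S \setminus A) \cup B$ is a basis of the gammoid on $S \cup T$ presented by $(N,S)$.

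Let $H$ and $M$ be as in the proof of Theorem~\ref{thm:gammoid}, and let $G'$ be a matching-mimicking network for $\mathcal{B}_H$ with $k$ edges. Attach a path of length two at each terminal of $G'$, and make its far end the terminal instead. The result is again a matching-mimicking network, so we may assume that $G'$ has $k + 2n$ edges and that its terminals have degree one.

A perfect matching of $G'(\emptyset,\emptyset)$ is a matching of $G' - T$ which misses exactly $S$. It is a maximum matching, since an augmenting path would give a perfect matching of $G'(A,\emptyset)$ with $\#A = 2$. The Gallai--Edmonds theorem \cite{lovasz-plummer} now provides a set $Y$ of vertices of $G' - T$ such that
\begin{itemize}
\item every even component of $G' - T - Y$ has a perfect matching;
\item there are $\#Y + \#S$ odd components, and each has a perfect matching after any one of its vertices is deleted;
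\item every vertex missed by some maximum matching of $G' - T$ lies in an odd component.
\end{itemize}
An odd component with more than one vertex thus has minimum degree at least two. So each member of $S$ is an odd component by itself.

Form a bipartite graph $\Lambda$ from $G'$ by deleting the even components and the edges inside $Y \cup T$, and contracting each odd component to a vertex. Suppose $\#A = \#B$. Deleting $Y \cup B$ from $G'(A,B)$ leaves exactly $\#Y + \#B$ odd components, so a perfect matching must pair the vertices of $Y \cup B$ with these components. Conversely, the properties above let us extend any such pairing to a perfect matching. Hence $G'(A,B)$ has a perfect matching if and only if $\Lambda(A,B)$ does.

Choose a perfect matching of $\Lambda(\emptyset,\emptyset)$ and regard its edges as the edges $x^{\mathrm{in}} x^{\mathrm{out}}$, with $x^{\mathrm{in}} \in Y$. After discarding parallel edges, this identifies $\Lambda$ with $\mathcal{B}_N$ for a digraph $N$ with at most $k + 2n$ arcs. By the first paragraph, $(N,S)$ presents a gammoid with the same bases as $M$. Therefore $k + 2n \geq \arc(M)$.
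\end{proof}

The exponent $13/6$ arose because $\Gamma$ has about $D^6$ vertices and lines, but about $D^7$ arcs. We have no reason to think that it is optimal.

\begin{question}
What is the least $\theta$ such that $\arc(M) \leq n^{\theta + o(1)}$ for all gammoids $M$ on $n$ elements?
\end{question}

Our examples are explicit, and the proof does not count matroids. It therefore leaves room for gammoids to have descriptions much shorter than their presentations.

\begin{question}
Is the number of gammoids on $n$ elements at most $2^{n^{2+o(1)}}$?
\end{question}

\end{document}
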